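\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A short proof of the strong open mapping theorem]
{A short proof of the strong open mapping theorem for cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A05; Secondary: 46A30, 46B20, 46B40}

\begin{abstract}
De Jeu and Messerschmidt proved that every continuous additive positively
homogeneous surjection from a closed cone in a Banach space onto a Banach
space has a continuous bounded positively homogeneous right inverse. We give
a self-contained proof of about one page, which uses no prior open mapping
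theorem, no selection theorem and no paracompactness. An average over an
interval gives a continuous approximate right inverse, and a geometric series
makes it exact. The versions with sublinear constraints follow at once, and
the theorem extends to complete metric cones.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a closed cone $X^+$ generates a real Banach space $X$, so that
each $x\in X$ is a difference $x^+-x^-$ of elements of $X^+$. How much
machinery does it take to choose $x^\pm$ well? By And\^o's Theorem
\cite{Ando} their norms can be kept below a fixed multiple of $\|x\|$. That
they can at the same time be made to depend continuously on $x$ is a
consequence of the following result of de Jeu and Messerschmidt. Here, as
everywhere below, cones need not be proper.

\begin{thm}\label{thm:strong}
\textup{(Strong Open Mapping Theorem \cite[Theorem 1.3]{dJM})}
Suppose that each of $X$ and $Y$ is a real or complex Banach space, that
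$C\subseteq Y$ is a closed cone, and that $T:C\to X$ is continuous, additive,
positively homogeneous and onto. Then there are a continuous positively
homogeneous map $\gamma:X\to C$ and a constant $K>0$ with:
\begin{enumerate}
\item $T\circ\gamma=\id_X$;
\item $\|\gamma(x)\|\leq K\|x\|$, for all $x\in X$.
\end{enumerate}
\end{thm}

For $C=Y$ this is a form of the Bartle--Graves Theorem
\cite{BartleGraves,Michael}.

The proof in \cite{dJM} has three stages. First, an open mapping theorem for
cones is derived from the classical one, by showing that a certain Minkowski
functional is a complete norm. Next, suitably truncated fibres of $T$ are
shown to form a lower hemicontinuous correspondence on the unit sphere.
Finally, Michael's Selection Theorem \cite{Michael} is applied, which requires
Stone's theorem \cite{Stone} that metric spaces are paracompact. The first
stage can be shortened by quoting Zabre\u{\i}ko's Lemma, as Messerschmidt does
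in \cite{Messerschmidt}, or replaced by Robinson's open mapping theorem for
convex processes \cite{Robinson}. The other two stages then remain. With the
quoted theorems written out, each of these proofs runs through successive
approximation twice: once to obtain bounded preimages, and once more, with a
new partition of unity at every step, to obtain continuity.

The proof below makes no use of the fibres. Its point is that continuity is
easily arranged \emph{before} the equation $Tc=x$ is solved exactly. Baire's
theorem provides a ball $D$ in $C$ such that every unit vector of $X$ lies in
the closure of $T(D)$. Well-order $D$ and, for a unit vector $x$ and $t>0$,
let $c_x(t)$ be the first $c\in D$ with $\|x-Tc\|<t$. Fix $0<\delta<1$.
Although $c_x(t)$ jumps as $x$ varies, the average
\[
g(x):=\frac1\delta\int_0^\delta c_x(t)\,dt
\]
is continuous in $x$. After $g$ has been extended by positive homogeneity, the
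right inverse is
\[
\gamma:=\sum_{n=0}^\infty g\circ(\id_X-T\circ g)^n .
\]
Verifying these two formulas is the whole proof. The only results quoted are
Baire's theorem, the well-ordering theorem, and the bounded convergence
theorem on an interval.

The ingredients have separate histories. The category argument and the series
are those of the classical proof of the Open Mapping Theorem. The closest
earlier arguments that we know concern linear surjections between Banach
spaces. Abbondandolo and Majer \cite[Proposition A.1]{AM} prove the
Bartle--Graves Theorem from the Open Mapping Theorem, partitions of unity on
the sphere and a series of approximate liftings. The iteration of a single
homogeneous approximate section is used by Kalton \cite{Kalton} and by Braga
\cite{Braga}. Choosing the first centre within a random radius is a device of
C\u{a}linescu, Karloff and Rabani \cite{CKR}, which Lee and Naor
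\cite{LeeNaor} combined with averaging to extend Lipschitz maps. The weights
that it produces here also occur in Dydak's work \cite{Dydak}; see
Remark~\ref{rem:comparison}. The contribution of this note is to combine these
ideas so that the three stages above, and the theorems on which they rest, are
no longer needed.

\medskip

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} begins
with the proof of Theorem~\ref{thm:strong}, which consists of
Lemmas~\ref{lem:baire} and~\ref{lem:average} and
Proposition~\ref{prop:key}. It then derives the three main results of
\cite{dJM}, namely Theorems 3.2, 3.6 and 3.7 there, each in a somewhat
stronger form. Section~\ref{sec:applications} returns to decompositions.

\section{Preliminaries}\label{sec:prelim}

Only real scalars occur in the statements, so we regard complex spaces as real
ones. We write $S_X$ for the unit sphere of a Banach space $X$. All results
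are trivial for $X=\{0\}$, and we ignore this case.

\subsection{Cones}

A \emph{cone} in a Banach space is a non-empty subset that is closed under
addition and under multiplication by scalars $\lambda\geq0$. A map $f$ on a
cone is \emph{positively homogeneous} if $f(\lambda c)=\lambda f(c)$ for all
$\lambda\geq0$. A real-valued map is \emph{sublinear} if it is subadditive and
positively homogeneous; it may take negative values. For a cone $C$ and $M>0$
we put $B_M:=\{c\in C:\|c\|\leq M\}$.

\subsection{Series and step functions}\label{subsec:series}

If $C$ is a closed cone and $T:C\to X$ is continuous and additive, then every
convergent series with terms $c_k\in C$ has its sum in $C$, and
$T(\sum_k c_k)=\sum_k Tc_k$.

A closed bounded convex subset $D$ of a Banach space contains each countable
convex combination $\sum_k\lambda_kd_k$ of its elements, this being the limit
of the points $\sum_{k\leq n}\lambda_kd_k+(\sum_{k>n}\lambda_k)d_1$ of $D$.

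By a \emph{step function} we mean a bounded function $u$ from $(0,\delta)$
into a Banach space that has a constant value $u_k$ on each member $I_k$ of a
finite or countable partition of $(0,\delta)$ into intervals. Its integral is
$\int u:=\sum_k|I_k|u_k$, where $|I_k|$ is the length of $I_k$. Passing to a
common refinement shows that this is well defined, and that
$\|\int u-\int v\|\leq\int\|u-v\|$ for step functions $u$ and $v$.

\section{Main results}\label{sec:main}

Up to and including Theorem~\ref{thm:constants}, $X$ and $Y$ are Banach
spaces, $C\subseteq Y$ is a closed cone, and $T:C\to X$ is continuous,
additive and positively homogeneous.

The first step is the usual category argument, with a preimage of one vector
taking the place of symmetry.

\begin{lem}\label{lem:baire}
If $T$ is surjective, then $S_X\subseteq\overline{T(B_M)}$ for some $M>0$.
\end{lem}

\begin{proof}
Since $X=\bigcup_{n\geq1}T(B_n)$, Baire's theorem shows that some
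$\overline{T(B_n)}$ contains a closed ball, say with centre $x_0$ and radius
$r>0$. Choose $c_0\in C$ with $Tc_0=-x_0$. For $x\in S_X$ we have
$rx=(x_0+rx)+Tc_0\in\overline{T(B_n+c_0)}$. Hence $M:=(n+\|c_0\|)/r$ will do.
\end{proof}

The second step produces continuity.

\begin{lem}\label{lem:average}
Let $D\subseteq C$ be closed, bounded and convex, with
$S_X\subseteq\overline{T(D)}$, and let $\delta>0$. Then there is a continuous
map $g:S_X\to D$ such that $\|x-Tg(x)\|\leq\delta$, for all $x\in S_X$.
\end{lem}

\begin{proof}
Fix a well-ordering $\preceq$ of $D$. For $x\in S_X$ and $t>0$, let $c_x(t)$
be the least $c\in D$ with $\|x-Tc\|<t$. By the triangle inequality, for
$x,y\in S_X$ and $s,t>0$,
\begin{equation}\label{eq:monotone}
c_y(t)\preceq c_x(s)\quad\text{whenever}\quad t\geq s+\|x-y\|.
\end{equation}
In particular $c_x$ is monotone, so its non-empty level sets in $(0,\delta)$
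are intervals. They have positive length: if $c_x(t)=c$, then $c_x(s)=c$ for
$\|x-Tc\|<s\leq t$. Hence there are at most countably many of them, say $I_k$
with value $d_k$, and $c_x$ is a step function on $(0,\delta)$. Put
\[
g(x):=\frac1\delta\int_0^\delta c_x(t)\,dt=\sum_k\frac{|I_k|}{\delta}\,d_k .
\]
This is a countable convex combination, so $g(x)\in D$ and
\[
\|x-Tg(x)\|\leq\sum_k\frac{|I_k|}{\delta}\,\|x-Td_k\|\leq\delta .
\]

Now let $x_n\to x$ in $S_X$, and put $\eta_n:=\|x_n-x\|$. If $t$ is an
interior point of some $I_k$, then \eqref{eq:monotone} gives, for all large
$n$,
\[
d_k=c_x(t+\eta_n)\preceq c_{x_n}(t)\preceq c_x(t-\eta_n)=d_k .
\]
Thus $c_{x_n}(t)\to c_x(t)$ for all but countably many $t\in(0,\delta)$. Since
$D$ is bounded, the bounded convergence theorem yields
\[
\|g(x_n)-g(x)\|\leq\frac1\delta\int_0^\delta\|c_{x_n}(t)-c_x(t)\|\,dt\to0.
\qedhere
\]
\end{proof}

The third step removes the error, at the price of a slight dilation of $D$.

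\begin{prop}\label{prop:key}
Let $D\subseteq C$ be closed, bounded and convex, with
$S_X\subseteq\overline{T(D)}$, and let $L>1$. Then $T$ has a continuous
positively homogeneous right inverse $\gamma:X\to C$ such that
\[
\gamma(S_X)\subseteq\{\lambda d:1\leq\lambda\leq L,\ d\in D\}.
\]
\end{prop}

\begin{proof}
Take $g$ from Lemma~\ref{lem:average} with $\delta:=1-1/L$, and extend it to
$X$ by $g(0):=0$ and $g(x):=\|x\|g(x/\|x\|)$ for $x\neq0$. Then
$g(x)\in\|x\|D$, and $g$ is continuous, also at $0$ because $D$ is bounded.
The map $R:=\id_X-T\circ g$ is continuous and positively homogeneous, and
$\|R(x)\|\leq\delta\|x\|$. Its iterates therefore satisfy
$\|R^n(x)\|\leq\delta^n\|x\|$, so that
\[
\gamma(x):=\sum_{n=0}^\infty g(R^n(x))
\]
converges uniformly on bounded sets. Hence $\gamma:X\to C$ is continuous and
positively homogeneous, and
\[
T\gamma(x)=\sum_{n=0}^\infty\bigl(R^n(x)-R^{n+1}(x)\bigr)=x .
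\]
For $x\in S_X$, the number $\lambda:=\sum_{n\geq0}\|R^n(x)\|$ lies between $1$
and $(1-\delta)^{-1}=L$. The vector $\gamma(x)/\lambda$ is a countable convex
combination of elements of $D$, and so belongs to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $M$ from Lemma~\ref{lem:baire}, and apply Proposition~\ref{prop:key} with
$D=B_M$ and $L=2$. This gives the theorem with $K=2M$.
\end{proof}

\begin{rem}\label{rem:comparison}
\leavevmode
\begin{enumerate}
\item Lemma~\ref{lem:average} is an instance of the approximate selection step
in \cite{Michael}, where it is proved with a locally finite partition of
unity. Local finiteness is unnecessary here, since $D$ is closed under
countable convex combinations.
\item Put $f_c(x):=\max\{0,1-\|x-Tc\|/\delta\}$. The weight of $c\in D$ in
$g(x)$ is $\max\{0,f_c(x)-\sup_{b\prec c}f_b(x)\}$, with $\sup\emptyset:=0$.
Functions of this form are the starting point of Dydak's proof of Stone's
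theorem \cite{Dydak}. Reading them as relative lengths of intervals shows
directly that they sum to $1$ here, and that $g$ is continuous.
\end{enumerate}
\end{rem}

We turn to the two versions with constraints. For finite $J$ they are
\cite[Theorems 3.6 and 3.7]{dJM}.

\begin{thm}\label{thm:general}
\textup{(Strong Open Mapping Theorem, General Version)}
Suppose that $T$ is surjective, and let $\rho_j:C\to\mathbb R$ $(j\in J)$ be
any family of sublinear maps, each bounded above on $S_Y\cap C$. Then the map
$\gamma$ of Theorem~\ref{thm:strong} also satisfies
$\rho_j(\gamma(x))\leq\alpha_j\|x\|$, for all $x\in X$ and $j\in J$, with
suitable constants $\alpha_j\in\mathbb R$.
\end{thm}

\begin{proof}
If $\beta_j\geq0$ is an upper bound for $\rho_j$ on $S_Y\cap C$, then
$\rho_j(c)\leq\beta_j\|c\|$ on $C$. Take $\alpha_j:=K\beta_j$.
\end{proof}

When the constants are prescribed, we build them into the set $D$.

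\begin{thm}\label{thm:constants}
Let $\rho_j:C\to\mathbb R$ $(j\in J)$ be continuous sublinear maps, let $K>0$,
and let $(\alpha_j)_{j\in J}$ be a family of real numbers that is bounded
above. The following are equivalent:
\begin{enumerate}
\item For every $\varepsilon>0$ and $x\in S_X$, there is $c\in C$ with $Tc=x$,
$\|c\|\leq K+\varepsilon$, and $\rho_j(c)\leq\alpha_j+\varepsilon$ for all
$j\in J$.
\item For every $\varepsilon>0$, there is a continuous positively homogeneous
right inverse $\gamma_\varepsilon:X\to C$ of $T$ such that
\[
\|\gamma_\varepsilon(x)\|\leq(K+\varepsilon)\|x\|,\qquad
\rho_j(\gamma_\varepsilon(x))\leq(\alpha_j+\varepsilon)\|x\|,
\]
for all $x\in X$ and $j\in J$.
\end{enumerate}
\end{thm}

\begin{proof}
Only the implication from (1) to (2) needs proof. Given $\varepsilon>0$, the
set
\[
D:=\{c\in C:\|c\|\leq K+\varepsilon/2,\
\rho_j(c)\leq\alpha_j+\varepsilon/2\text{ for all }j\in J\}
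\]
is closed, bounded and convex, and $S_X\subseteq T(D)$ by (1). Let $A>0$ be an
upper bound for $K+\varepsilon/2$ and all $\alpha_j+\varepsilon/2$, and put
$L:=1+\varepsilon/(2A)$. Then $\lambda a\leq a+\varepsilon/2$ whenever
$1\leq\lambda\leq L$ and $a\leq A$, whatever the sign of $a$. So the map from
Proposition~\ref{prop:key} satisfies the inequalities in (2) on $S_X$, and by
positive homogeneity on $X$.
\end{proof}

The remaining main result of \cite{dJM} concerns cones without a surrounding
space. A \emph{metric cone} is a cancellative commutative monoid $C$, equipped
with a multiplication by scalars $\lambda\geq0$ and a metric $d$. The
multiplication is required to be associative, to obey both distributive laws,
and to satisfy $1u=u$ and $0u=0$. The metric is required to satisfy
\[
d(0,\lambda u)=\lambda d(0,u),\qquad d(u+v,u+w)\leq d(v,w).
\]
Write $\|u\|:=d(0,u)$. The triangle inequality gives
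$d(u+v,u'+v')\leq d(u,u')+d(v,v')$. Thus addition is continuous, $\|\cdot\|$
is sublinear, and
\begin{equation}\label{eq:metric}
d(u,u+v)\leq\|v\|,\qquad d(\lambda u,\mu u)\leq|\lambda-\mu|\,\|u\|.
\end{equation}
The equivalence of (1)--(4) below is \cite[Theorem 3.2]{dJM}. Part (5) is
obtained in \cite{dJM} only for closed cones in Banach spaces.

\begin{thm}\label{thm:metric}
\textup{(Open Mapping Theorem)}
Let $T:C\to X$ be a continuous additive positively homogeneous map from a
complete metric cone into a Banach space. The following are equivalent:
\begin{enumerate}
\item $T$ is surjective;
\item For some $K>0$, every $x\in X$ has a preimage $c$ with
$\|c\|\leq K\|x\|$;
\item $T$ is open;
\item $T(C)$ is a neighbourhood of $0$;
\item For some $K>0$, $T$ has a continuous positively homogeneous right
inverse $\gamma$ with $\|\gamma(x)\|\leq K\|x\|$, for all $x\in X$.
\end{enumerate}
\end{thm}

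\begin{proof}
The implications (5)$\Rightarrow$(2) and (3)$\Rightarrow$(4)$\Rightarrow$(1)
are immediate. If (2) holds, then additivity and \eqref{eq:metric} show that
the image of the open ball of radius $r$ about $u\in C$ contains the open ball
of radius $r/K$ about $Tu$. This gives (3).

Assume (1). The proof of Lemma~\ref{lem:baire} uses no property of $\|\cdot\|$
on $C$ other than sublinearity, so $S_X\subseteq\overline{T(B_M)}$ for some
$M>0$. Let $P$ be the positive cone of the Banach space $\ell^1(B_M)$. For
finitely supported $a\in P$, put $Qa:=\sum_{b\in B_M}a(b)b\in C$. If $m$ is the
pointwise minimum of two such elements $a$ and $a'$, then comparing $Qa$ and
$Qa'$ with $Qm$ gives
\[
d(Qa,Qa')\leq\|Q(a-m)\|+\|Q(a'-m)\|\leq M\|a-a'\|_1 .
\]
As $C$ is complete, $Q$ extends to an $M$-Lipschitz map $Q:P\to C$. It is
additive, because addition is continuous. It therefore commutes with
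non-negative rational scalars, and by \eqref{eq:metric} with all non-negative
scalars. The set $D:=\{a\in P:\|a\|_1\leq1\}$ satisfies $Q(D)\supseteq B_M$.
So Proposition~\ref{prop:key}, with $L=2$, applies to $T\circ Q:P\to X$ and
yields a right inverse $\gamma'$ of this map. Then $\gamma:=Q\circ\gamma'$
satisfies (5) with $K=2M$.
\end{proof}

\section{Applications}\label{sec:applications}

The applications in \cite[Section 4]{dJM} are derived from the statements of
Theorems~\ref{thm:general} and~\ref{thm:constants}, so they no longer depend
on selection theory either. We recall the basic one, with its deduction.

\begin{cor}\label{cor:sum}
\textup{(\cite[Theorem 4.1(1)]{dJM})}
Let $C_i$ $(i\in I)$ be closed cones in a Banach space $X$, and suppose that
each element of $X$ is an absolutely convergent sum $\sum_{i\in I}c_i$ with
$c_i\in C_i$. Then there are $K>0$ and continuous positively homogeneous maps
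$\gamma_i:X\to C_i$ such that
\[
x=\sum_{i\in I}\gamma_i(x),\qquad
\sum_{i\in I}\|\gamma_i(x)\|\leq K\|x\|\qquad(x\in X).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:strong} to the map $(c_i)\mapsto\sum_ic_i$ on the
closed cone $\{(c_i)\in\ell^1(I,X):c_i\in C_i\text{ for all }i\}$, and let the
$\gamma_i$ be the coordinates of $\gamma$.
\end{proof}

For a closed generating cone $X^+$, the choice $C_1=X^+$ and $C_2=-X^+$ gives
the continuous bounded decomposition $x^+:=\gamma_1(x)$, $x^-:=-\gamma_2(x)$
with which we began.

\end{document}
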